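\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{On fixed points and the local-global divisibility principle for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Paladino, Ranieri and Viada for local-global divisibility by $p^n$ on an elliptic curve over a number field. We work with the fixed points of a group of affine maps of $(\Z/p^n\Z)^2$. The proof needs no cohomology, no classification of the subgroups of $\GL_2(\F_p)$, and no earlier divisibility criterion.
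\end{abstract}

\section{Introduction}

Let $\E$ be an elliptic curve over a number field $k$, let $p$ be a prime and let $n\ge1$. One says that the \emph{local-global principle holds for divisibility by $p^n$} if every point of $\E(k)$ which lies in $p^n\E(k_v)$ for all but finitely many places $v$ lies in $p^n\E(k)$. Over $\Q$ the principle can fail for powers of $2$ and of $3$, see \cite{DZ2} and \cite{Cre}. Paladino, Ranieri and Viada \cite{PRV2} showed that there are no other such primes.

\begin{thm}\label{rational}
If $k=\Q$ and $p\ge5$, then divisibility by $p^n$ on $\E$ satisfies the local-global principle.
\end{thm}

They derived this from a criterion over number fields, Theorem \ref{main} below. The purpose of this article is to give a simpler proof of that criterion.

The original proof is the last step of a chain. Dvornicich and Zannier \cite{DZ} showed that the principle follows from the vanishing of $H^1_{\rm loc}(G_n,\E[p^n])$, the group of classes that are trivial on every cyclic subgroup of $G_n=\Gal(k(\E[p^n])/k)$. In \cite{DZ3} they treated curves without a rational isogeny of degree $p$. Building on this, \cite{PRV1} treated curves without a rational point of order $p$, and \cite{PRV2} added conditions 2 and 3 of the following statement. As usual, $\zeta_p$ is a primitive $p$th root of unity.

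\begin{thm}[Main Theorem, \cite{PRV2}]\label{main}
Assume that $\zeta_p+\zeta_p^{-1}\notin k$. Each of the following conditions implies the local-global principle for divisibility by $p^n$ on $\E$:
\begin{enumerate}
\item $\E(k)$ has no point of order $p$;
\item $k(\E[p])\ne k(\zeta_p)$;
\item no two elliptic curves in the $k$-isogeny class of $\E$ are linked by a cyclic $k$-isogeny of degree $p^3$.
\end{enumerate}
\end{thm}

Parts of this result have since been approached in other ways. \c{C}iperiani and Stix \cite{CS} obtained a criterion close to that of \cite{PRV1}. Lawson and Wuthrich \cite{LW} gave a simplified treatment over $\Q$, through a study of the whole group $H^1(G_n,\E[p^n])$ for fields with $k\cap\Q(\zeta_p)=\Q$. Gillibert and Ranieri \cite{GR} found a short argument for the case where a Sylow $p$-subgroup of $G_n$ is normalized by an element of order dividing $p-1$ without nonzero fixed vectors. The refinements of Ranieri \cite{Ran} and of Alessandr\`\i\ and Paladino \cite{AP} take the results of \cite{PRV1} and \cite{PRV2} as input.

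Our starting point is the lemma behind the argument of Gillibert and Ranieri (Lemma \ref{gen} below). We show that it also gives quick access to the remaining case, where the element has a fixed vector. There are three simplifications.
\begin{itemize}
\item The Galois image modulo $p$ is determined by one trace identity, in place of the classification of subgroups of $\GL_2(\F_p)$ (Lemma \ref{modp}).
\item The generation of $G_n$ by diagonal and unitriangular matrices is proved in \cite[\S4]{PRV1} by induction on $n$, through a series of explicit factorizations. Here it takes a few lines with the Cayley--Hamilton theorem (Lemma \ref{DUL}).
\item The separate cohomology computations for diagonal and triangular subgroups are replaced by a comparison of two points on a line. One test element then does the work of both main propositions of \cite{PRV2} (section \ref{secmain}).
\end{itemize}
The test element is modelled on those of \cite[\S5]{PRV2} and \cite[Theorem 2.3]{AP}, and the shape of $G_n$ that we reach is that of \cite[Corollary 2.6]{AP}. Thus our contribution is the proof, not a stronger statement. Every argument that we borrow from these papers is proved again below. The only arithmetic input to Theorem \ref{main} is the Chebotarev density theorem, the Weil pairing, and the quotient of an elliptic curve by a finite Galois-stable subgroup.

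\section{Previous results and notations}

Put $R=\Z/p^n\Z$. An \emph{affine group} is a group $G$ of maps $v\mapsto Av+w$ of $R^2$, with $A\in\GL_2(R)$ and $w\in R^2$. For $\sigma\in G$, let $\bar\sigma\in\GL_2(\F_p)$ be the reduction of its linear part $A$, and let $\bar G$ be the group of these reductions. The kernel of $G\to\bar G$ is a $p$-group. If $1$ is not an eigenvalue of $\bar\sigma$, then $A-1$ is invertible, so $\sigma$ has exactly one fixed point.

Borrowing a term from \cite{ABCF}, we call $G$ \emph{eccentric} if each of its elements has a fixed point, but no point is fixed by all of $G$. An eccentric group contains no nontrivial translation, so it embeds in $\GL_2(R)$. We therefore name its elements by their matrices, and we check relations between them on the matrices. The notation $\sigma(x,y)$ and the words ``fixed point'' always refer to the affine action.

\begin{rem}\label{power}
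Suppose that the eigenvalues of $\bar\sigma$ lie in $\F_p$. Then $\bar\sigma^{p-1}$ is unipotent, so $\sigma^{p-1}$ has $p$-power order. Hence, for large $m$, the element $g=\sigma^{p^m}$ satisfies $g^{p-1}=1$, and $\bar g$ has the same eigenvalues as $\bar\sigma$. The polynomial $t^{p-1}-1$ splits over $R$, with roots that are distinct modulo $p$. So the matrix of $g$ is diagonalizable over $R$, and its diagonal entries are the unique $(p-1)$th roots of unity lifting the eigenvalues of $\bar\sigma$.
\end{rem}

The first of the next two lemmas is the classical averaging argument. The second is due to Gillibert and Ranieri.

\begin{lem}\label{average}
If a subgroup of index prime to $p$ in an affine group $H$ fixes a point, then $H$ fixes a point.
\end{lem}

\begin{proof}
The $H$-orbit of the given point has cardinality prime to $p$. So it has a barycentre, and $H$ fixes the barycentre.
\end{proof}

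\begin{lem}[{\cite[\S2.1]{GR}}]\label{gen}
Let $G$ be eccentric, let $S$ be a normal $p$-subgroup of $G$, and let $g\in G$ satisfy $g^{p-1}=1$. Then:
\begin{enumerate}
\item[\rm(a)] $S$ is generated by the elements $s\in S$ such that $gsg^{-1}\in\langle s\rangle$;
\item[\rm(b)] every such $s$ has a fixed point in common with $g$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) for every $p$-subgroup $S$ normalized by $g$, by induction on its order. The cyclic case is clear. Otherwise the Frattini quotient $S/\Phi(S)$ is an $\F_p$-vector space of dimension at least $2$. As $g^{p-1}=1$, it is a direct sum of lines stable under conjugation by $g$. Their preimages are proper subgroups, are normalized by $g$, and generate $S$. Apply the inductive hypothesis to them.

For (b), note that $\langle s\rangle$ fixes a point and has index prime to $p$ in $\langle g,s\rangle$, and use Lemma \ref{average}.
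\end{proof}

\section{Structure of the proof of the Main Theorem}

Everything rests on the following statement, which is proved in sections \ref{secgen} and \ref{secmain}.

\begin{pro}\label{prop}
Let $G$ be an eccentric affine group with $\det\bar G\not\subseteq\{\pm1\}$. Then $n\ge2$ and, in a suitable basis of $R^2$, every element $\sm abcd$ of $G$ satisfies
\begin{equation}\label{shape}
a\equiv1\pmod p,\qquad c\equiv0\pmod p,\qquad b\equiv0\pmod{p^2}.
\end{equation}
\end{pro}

In the deduction of Theorem \ref{main}, the use of Chebotarev's theorem comes from \cite{DZ}, and the isogeny is the one constructed in \cite[\S3]{PRV2}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P\in\E(k)$ is a counterexample to the principle. We show that all three conditions fail.

The set $X=\{Q\in\E(\bar k):p^nQ=P\}$ is a coset of $\E[p^n]\cong R^2$. So $G=\Gal(k(X)/k)$ acts on $X$ as an affine group, whose linear part is the Galois action on $\E[p^n]$. No point of $X$ is fixed by $G$, since $P\notin p^n\E(k)$. By Chebotarev's theorem, each $\sigma\in G$ is the Frobenius element of a place of $k(X)$ above some $v$ with $P\in p^n\E(k_v)$. In the completion at that place, some point of $X$ is $k_v$-rational, and $\sigma$ fixes it. Thus $G$ is eccentric.

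The Weil pairing gives $\sigma(\zeta_p)=\zeta_p^{\det\bar\sigma}$, see \cite[III.8]{Sil}. So the hypothesis $\zeta_p+\zeta_p^{-1}\notin k$ says that $\det\bar G\not\subseteq\{\pm1\}$. Let $Q_1,Q_2$ be the basis of $\E[p^n]$ given by Proposition \ref{prop}, and put
\[
T_1=p^{n-1}Q_1,\qquad T_2=p^{n-2}Q_2.
\]
By \eqref{shape}, we have $\bar\sigma=\diag(1,\det\bar\sigma)$ for all $\sigma\in G$. Hence $T_1$ is a $k$-rational point of order $p$, and $k(\E[p])=k(\zeta_p)$.

Also by \eqref{shape}, the group $\langle T_2\rangle$, of order $p^2$, is Galois-stable. So the curves $\E/\langle T_i\rangle$ are defined over $k$ and $k$-isogenous to $\E$, see \cite[III.4.13.2]{Sil}. Multiplication by $p$ induces a $k$-isogeny
\[
\E/\langle T_1\rangle\longrightarrow\E/\langle T_2\rangle .
\]
Choose $T$ with $pT=T_2$. Since $\E[p]=\langle T_1\rangle\oplus\langle p^2T\rangle$, the preimage of $\langle T_2\rangle$ under multiplication by $p$ is $\langle T_1\rangle\oplus\langle T\rangle$. The kernel of the isogeny is therefore isomorphic to $\langle T\rangle$, which is cyclic of order $p^3$.
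\end{proof}

\begin{rem}
The cohomological form of the theorem follows as well. If a cocycle $Z$ represents a nonzero class of $H^1_{\rm loc}(G_n,\E[p^n])$, then the maps $Q\mapsto\sigma(Q)+Z_\sigma$ of $\E[p^n]$ form an eccentric group, and the last two paragraphs of the proof apply unchanged. So $H^1_{\rm loc}(G_n,\E[p^n])=0$ under the hypotheses of Theorem \ref{main}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{rational}]
For $p\ge5$ the number $\zeta_p+\zeta_p^{-1}$ is irrational. By the work of Mazur \cite{Maz}, completed by Kenku \cite{Ken}, the degree of a cyclic $\Q$-isogeny is at most $19$ or belongs to $\{21,25,27,37,43,67,163\}$. So condition 3 holds.
\end{proof}

\section{The generators of an eccentric group}\label{secgen}

In this section and the next, $G$ is eccentric and $\det\bar G\not\subseteq\{\pm1\}$. In particular $p$ is odd.

\begin{lem}\label{modp}
The group $G$ has a normal Sylow $p$-subgroup $S$. In a suitable basis,
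\[
G=\langle g\rangle S,\quad\text{where}\quad g=\diag(1,\lambda),\quad g^{p-1}=1,\quad\lambda\not\equiv\pm1\pmod p.
\]
\end{lem}

\begin{proof}
We begin with two standard observations (compare \cite{DZ3} and \cite[Proposition 15]{Ser}). First, $\bar G$ contains no scalar other than $1$. Otherwise Remark \ref{power} would give a scalar, hence central, element of $G$ with exactly one fixed point, and $G$ would fix that point. Second, $\bar G$ has at most one subgroup of order $p$. Indeed, in a basis taken from their fixed lines, two such subgroups would be the upper and the lower unitriangular group, and $\bar G$ would contain $\bigl(\sm1101\sm10{-1}1\bigr)^3=-1$. So $G$ has a unique Sylow $p$-subgroup $S$, which consists of the $\sigma$ with $\bar\sigma$ unipotent.

Now let $\sigma\in G$ with $\det\bar\sigma\ne1$. The eigenvalues of $\bar\sigma$ lie in $\F_p$, for otherwise $\bar\sigma^{p+1}$ would be the scalar $\det\bar\sigma$. Let $g$ be the power of $\sigma$ given by Remark \ref{power}. If $g$ had only one fixed point, then $S$ would fix it by Lemma \ref{gen}, and $G$ would fix a point by Lemma \ref{average}. So $1$ is an eigenvalue of $\bar\sigma$. In other words,
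\begin{equation}\label{trace}
\tr\bar\sigma=1+\det\bar\sigma\qquad\text{whenever }\det\bar\sigma\ne1.
\end{equation}

Choose $\sigma$ so that $\det\bar\sigma$ generates the cyclic group $\det\bar G$. Then $g=\diag(1,\lambda)$ in a suitable basis, where $\lambda$ reduces to $\bar\lambda=\det\bar\sigma\ne\pm1$. If $h\in G$ and $\det\bar h=1$, then $\bar h+\bar h^{-1}$ is the scalar $\tr\bar h$. Applying \eqref{trace} to $gh$ and $gh^{-1}$, we get
\[
(1+\bar\lambda)\tr\bar h=\tr(\bar g\bar h)+\tr(\bar g\bar h^{-1})=2(1+\bar\lambda).
\]
So $\tr\bar h=2$, the matrix $\bar h$ is unipotent, and $h\in S$. This proves $G=\langle g\rangle S$.
\end{proof}

We keep this basis and this element $g$. Write $u_b=\sm1b01$ and $l_c=\sm10c1$. The sets
\[
B=\{b\in R:u_b\in G\},\qquad C=\{c\in R:l_c\in G\}
\]
are additive subgroups of $R$, hence ideals. So $U=\{u_b:b\in B\}$ and $L=\{l_c:c\in C\}$ are cyclic subgroups of $S$, normalized by every diagonal element of $G$. Let $D$ be the group of diagonal elements of $S$. Their matrices have $p$-power order, so they are congruent to the identity modulo $p$.

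\begin{lem}\label{DUL}
The group $G$ is generated by $g$, $D$, $U$ and $L$.
\end{lem}

\begin{proof}
By Lemmas \ref{gen}(a) and \ref{modp}, it suffices to show that $\langle D,U,L\rangle$ contains every $s=\sm abcd\in S$ with $gsg^{-1}\in\langle s\rangle$. By the Cayley--Hamilton theorem, every power of the matrix $s$ has the form $\alpha+\beta s$ with $\alpha,\beta\in R$. Comparing entries in $gsg^{-1}=\alpha+\beta s$ gives
\[
(\beta-\lambda^{-1})\,b=(\beta-\lambda)\,c=(\beta-1)(a-d)=0.
\]
As $\lambda^{-1},\lambda,1$ are distinct modulo $p$, at least two of the three factors involving $\beta$ are units. So at least two of $b$, $c$, $a-d$ vanish. Thus either $s\in D$, or $s=au$ with $u$ upper or lower unitriangular. In the second case $gsg^{-1}s^{-1}=u^{\lambda^{\mp1}-1}$ lies in $S$ and generates $\langle u\rangle$, because $\lambda^{\mp1}-1$ is a unit. Hence $u\in U\cup L$, and $su^{-1}\in D$.
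\end{proof}

\section{The main Proposition}\label{secmain}

\begin{proof}[Proof of Proposition \ref{prop}]
Take a fixed point of $g$ as the origin. The fixed points of $g$ then form the line $\ell=\{(x,0):x\in R\}$.

\medskip\noindent\emph{Step 1: each of $U$, $L$, $D$ fixes a point of $\ell$.}
For the cyclic groups $U$ and $L$ this is Lemma \ref{gen}(b). The group $D$ commutes with $g$, so it acts on $\ell$, by maps $x\mapsto ax+t$. Each of these maps has a fixed point, again by Lemma \ref{gen}(b). So the group they form contains no nontrivial translation, and embeds in the cyclic group $R^\times$. Choose $\delta\in D$ inducing a generator of it. Then $D$ and $\delta$ have the same, nonempty, set of fixed points on $\ell$.

\medskip
Move the origin along $\ell$ to a point fixed by $D$. The group $U$ fixes one point of $\ell$ and its matrices fix the vector $(1,0)$, so it fixes all of $\ell$. Thus $g$, $D$ and $U$ now act linearly. If $(z,0)$ is a point fixed by $L$, then
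\begin{equation}\label{lower}
l_c(x,y)=\bigl(x,\;y+c(x-z)\bigr)\qquad\text{for }c\in C.
\end{equation}
Since $G$ has no fixed point, Lemma \ref{DUL} shows that $L$ moves $(0,0)$ and that $\delta$ moves $(z,0)$. Writing $a$ for the first diagonal entry of $\delta$, we obtain
\begin{equation}\label{moves}
Cz\ne0\qquad\text{and}\qquad(a-1)z\ne0.
\end{equation}

\medskip\noindent\emph{Step 2: $C\subseteq pR$.}
As $\delta$ normalizes $L$, the point $\delta(z,0)=(az,0)$ is also fixed by $L$. By \eqref{lower}, this means that $C(a-1)z=0$. By \eqref{moves}, $C$ contains no unit.

\medskip\noindent\emph{Step 3: $p\notin B$.}
One of the ideals $C$ and $(a-1)R$ contains the other. So by \eqref{moves} there is an element $c$ of both with $cz\ne0$. Since $p$ is odd and $a\equiv1\pmod p$, the powers of $a$ fill $1+(a-1)R$. Hence some power of $\delta$ has the form $\gamma=\diag(1+c,d)$, with $d\equiv1\pmod p$.

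Suppose that $p\in B$. Then $b=1-d^{-1}$ lies in $B$, and the element $\gamma^{-1}u_bl_c$ of $G$ has a fixed point $(x,y)$. With $y'=y+c(x-z)$, the equation $u_bl_c(x,y)=\gamma(x,y)$ reads
\[
x+by'=(1+c)x,\qquad y'=dy.
\]
Therefore
\[
cx=by'=(d-1)y=y'-y=c(x-z).
\]
This gives $cz=0$, a contradiction.

\medskip
By Step 3 we have $n\ge2$ and $B\subseteq p^2R$. Together with Step 2, this shows that $g$ and all elements of $D$, $U$ and $L$ satisfy \eqref{shape}. The invertible matrices satisfying \eqref{shape} form a group, so by Lemma \ref{DUL} all elements of $G$ satisfy it.
\end{proof}

\section{An example}

The hypothesis on the determinant cannot be dropped from Proposition \ref{prop}. To see this, we restate the example of \cite[\S6]{PRV2} in terms of fixed points. Let $p$ be odd, let $n=2$, and let $m$ be a nonsquare modulo $p$. For $b,c\in\F_p$ put
\[
g(x,y)=(x,-y),\qquad h_{b,c}(x,y)=(x,y)+p\,(bx+mcy,\;cx+by+c).
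\]
Then $h_{b,c}h_{b',c'}=h_{b+b',c+c'}$ and $gh_{b,c}g^{-1}=h_{b,-c}$. So the maps $h_{b,c}$ and $gh_{b,c}$ form an affine group $G$, with $\det\bar G=\{\pm1\}$.

If $(b,c)\ne(0,0)$, then $b^2-mc^2\ne0$, so $h_{b,c}$ has a fixed point. The element $gh_{b,c}$ is conjugate to $gh_{b,0}$, which fixes the origin. However, the fixed points of $h_{1,0}$ have $x\equiv0\pmod p$, while those of $h_{0,1}$ have $x\equiv-1\pmod p$. Thus $G$ is eccentric. Since $\sm0m10$ has no eigenvector over $\F_p$, the matrix of $h_{0,1}$ is not triangular in any basis, and \eqref{shape} fails. In \cite[\S6]{PRV2} this group is used, for large $p$, to show that Theorem \ref{main} needs its hypothesis on $k$.

\end{document}
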